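\documentclass[12pt]{amsart}

\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Symp}{Sp}

\begin{document}

\baselineskip=15.5pt

\title[Independence of moduli of connections]{Algebraic independence
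of the moduli spaces of connections on Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14D20, 14C34, 34M56}

\keywords{Connection, moduli space, Riemann--Hilbert correspondence,
isomonodromy, functional transcendence}


\begin{abstract}
Let $S$ be a compact oriented surface of genus $g\geq 2$, and let
$\cR$ be the variety of irreducible $\SL(r,\C)$--local systems on
$S\setminus\{x_0\}$ with a given central monodromy around $x_0$, where
$r\geq 2$. Every complex structure $X$ on $S$ gives $\cR$ another
algebraic structure, that of the moduli space $\cM_X$ of connections
on $X$. We prove that all these structures are algebraically
independent: for any pairwise distinct points $X_1,\ldots,X_n$ of
Teichm\"uller space, the Riemann--Hilbert correspondence embeds $\cR$
as a Zariski dense subset of
$\cR\times\cM_{X_1}\times\cdots\times\cM_{X_n}$. The independence
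persists on every subvariety of $\cM_{X_1}$ that dominates the Hitchin
base at infinity, such as the space of opers. For $\GL(r,\C)$, we show
that all algebraic relations come from the determinant.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to find all the algebraic relations
between connections that live on different Riemann surfaces and have
the same monodromy. Through the Riemann--Hilbert correspondence, every
complex structure on a topological surface puts an algebraic structure
on one and the same complex manifold, the space of representations of
the fundamental group. We show that for $\SL(r,\C)$, with $r\geq 2$,
these structures satisfy no algebraic relation, either with each other
or with the usual algebraic structure of the representation space.

Let $S$ be a compact connected oriented surface of genus $g\geq 2$.
Fix a point $x_0\in S$, an integer $r\geq 2$ and an arbitrary integer
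$d$. Let $\cR$ be the variety of conjugacy classes of irreducible
homomorphisms $\pi_1(S\setminus\{x_0\})\to\SL(r,\C)$ taking the loop
around $x_0$ to the scalar $\exp(2\pi\I d/r)$. For a complex structure
$X$ on $S$ compatible with the orientation, let $\cM_X$ be the moduli
space of irreducible logarithmic connections $(E,D)$ of rank $r$ on
$X$, regular away from $x_0$, such that
\begin{itemize}
\item $\bigwedge^r(E,D)$ is ${\mathcal O}_X(dx_0)$ with the de Rham
differential, and
\item the residue of $D$ at $x_0$ is the scalar $-d/r$.
\end{itemize}
For $d=0$ these are the irreducible holomorphic
$\SL(r,\C)$--connections. Monodromy defines a biholomorphism
$\sigma_X:\cM_X\to\cR$.

Biswas and Mu\~noz proved that the variety $\cM_X$ determines $X$ if
$g\geq 3$ and $d$ is prime to $r$ \cite{BM}. In particular, the
isomonodromy map $\sigma_Y^{-1}\circ\sigma_X$ is then not algebraic
unless $X$ and $Y$ are isomorphic. This leaves open whether $\cM_X$
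and $\cM_Y$ can share a rational function, or whether some algebraic
equation links a connection to its isomonodromic deformations on
finitely many other surfaces. We prove the following:

\begin{theorem}\label{thm0}
Let $X_1,\ldots,X_n$ be complex structures that define pairwise
distinct points of the Teichm\"uller space of $S$. Then the map
\[
\cR\,\longrightarrow\,\cR\times\cM_{X_1}\times\cdots\times\cM_{X_n}\, ,
\qquad \rho\,\longmapsto\,
(\rho,\sigma_{X_1}^{-1}(\rho),\ldots,\sigma_{X_n}^{-1}(\rho))\, ,
\]
has Zariski dense image. In other words, the function fields
$\C(\cR),\C(\cM_{X_1}),\ldots,\C(\cM_{X_n})$ are algebraically
independent over $\C$ inside the field of meromorphic functions on
$\cR$.
\end{theorem}

The surfaces $X_i$ are not assumed to be general, and they may be
isomorphic as unmarked surfaces. Thus a single nonconstant rational
function on $\cM_X$, regarded as a function of the monodromy,
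determines the marked surface $X$. Also, let $\phi$ be an orientation
preserving diffeomorphism of $(S,x_0)$ of infinite order in the
mapping class group of $S$. It acts holomorphically on $\cM_X$, and
the theorem, applied to the surfaces $(\phi^j)^*X$, shows that the
points $(z,\phi z,\ldots,\phi^nz)$ are Zariski dense in $\cM_X^{n+1}$.
So this action satisfies no algebraic difference equation.

Theorem \ref{thm0} is a case of a statement about subvarieties. The
rescaled connections $\lambda D$ degenerate to Higgs fields as
$\lambda\to 0$. We call an irreducible subvariety $V\subset\cM_X$
\textit{horizontal} if the Higgs bundles arising in this way from $V$
dominate the Hitchin base; see Section \ref{sec7}. Examples are
$\cM_X$ itself, the space of connections on a general vector bundle,
and for $d=0$ the space of opers.

\begin{theorem}\label{thm00}
Let $X_1,\ldots,X_n$ be as above, and let $V\subset\cM_{X_1}$ be
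horizontal. Then monodromy and isomonodromy map $V$ onto a Zariski
dense subset of
$V\times\cR\times\cM_{X_2}\times\cdots\times\cM_{X_n}$.
\end{theorem}

For instance, the opers on $X$ become Zariski dense in $\cM_Y$ for
every $Y\neq X$.

The transcendence of the Riemann--Hilbert map was taken up by Simpson
\cite{Si4,Si5}; see also \cite{Si6}. In rank one the spaces are
commutative algebraic groups and the maps are homomorphisms, so the
problem belongs to the theory of Ax \cite{Ax}. Pila and Tsimerman
recently gave an Ax--Schanuel theorem in that case \cite{PT}. Theorem
\ref{thm0} is a nonabelian counterpart of the functional
Lindemann--Weierstrass theorem. The closest earlier result in higher
rank that we know is that of Dumas and Kent: the monodromies of the
projective structures on one Riemann surface are Zariski dense in the
$\SL(2,\C)$ character variety \cite{DK}. We know of no earlier case of
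Theorem \ref{thm0} with $n\geq 2$.

The proof takes place at infinity. Near a smooth Hitchin fiber we
construct large charts on $\cM_X$ modelled on an algebraic torus.
Charts of this kind appear in the work of Gaiotto, Moore and Neitzke
\cite{GMN}, and for complex surfaces in \cite{LTV,ELO}. A comparison
of volumes shows that almost every representation near infinity lies
in such a chart for all the $X_i$ at once. The changes of chart are
asymptotically monomial, and they match the real parts of the periods
of the spectral curves. This matching is modelled on the
Hubbard--Masur theorem \cite{HM}. Hitchin fibers are also compared
with tori at infinity in the recent work on the geometric $P=W$
conjecture \cite{HS,PW}, which we do not use. We then find a region
where the $n$ spectral curves have different areas, and there the
Ax--Schanuel theorem of \cite{BCFN} shows that they vary
independently.

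The analogue of Theorem \ref{thm0} in rank one is false; see Remark
\ref{rem1}. For $\GL(r,\C)$ this is the only source of relations:

\begin{theorem}\label{thm000}
For $\GL(r,\C)$--connections, the Zariski closure of the image of the
map in Theorem \ref{thm0} is the inverse image, under the determinant,
of the corresponding Zariski closure in rank one.
\end{theorem}

Some hypothesis on $V$ is needed in Theorem \ref{thm00}, since the
fixed locus of the twist by a character of order $r$ is algebraic for
all the structures. We do not determine the Zariski closure for
arbitrary non--horizontal $V$.

\section{Degeneration to the Hitchin system}\label{sec2}

Set $N:=(r^2-1)(g-1)$. The letters $c$ and $C$ denote positive
constants, which may change from line to line.

The variety $\cR$ is smooth and irreducible of dimension $2N$. The
traces of finitely many words generate the conjugation invariants of
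$2g$--tuples of matrices, and they embed $\cR$ in an affine space. Let
$\overline{\cR}$ be its closure there, and let $\|\rho\|$ be $2$ plus
the largest absolute value of these traces. Let $\omega$ be Goldman's
algebraic symplectic form on $\cR$, given by
$\int_S\tr(\xi_1\wedge\xi_2)$ \cite{Go1}. Put $\Omega:=\omega^N$, and
let $\mu$ be the measure $|\Omega\wedge\overline{\Omega}|$. None of
these depends on a complex structure.

Fix $X$. Let $\cL_X$ be the moduli space of stable triples
$(\lambda,E,D)$, where $\lambda\in\C$ and $D$ is a logarithmic
$\lambda$--connection whose residue and trace are $\lambda$ times those
prescribed for $\cM_X$; see \cite{Ni,Si2,Si3,HT}. The morphism
$\lambda:\cL_X\to\C$ is smooth, and universal families exist locally.
Its fiber over $0$ is the irreducible variety $\cH_X$ of stable
trace--free Higgs bundles with determinant ${\mathcal O}_X(dx_0)$. The
rest of $\cL_X$ is $\cM_X\times\C^*$. For $\lambda\neq 0$, let
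\[
\iota_\lambda\,:\,\cR\,\longrightarrow\,\cL_X
\]
take $\sigma_X(E,D)$ to $(\lambda,E,\lambda D)$. The fibers of $\cL_X$
carry symplectic forms $\omega_\lambda$, holomorphic in $\lambda$. On
variations $(a_j,\varphi_j)$ of $(\dbar_E,D)$ they are given by
$\int_X\tr(a_1\wedge\varphi_2+\varphi_1\wedge a_2)$. Let $\mu_\lambda$
be the associated measures. From now on $\lambda$ is small and positive
whenever we take limits. We have
\begin{equation}\label{scal}
\iota_\lambda^*\omega_\lambda\,=\,\lambda\omega\, ,\qquad
\iota_\lambda^*\mu_\lambda\,=\,\lambda^{2N}\mu\, .
\end{equation}
Gronwall's inequality, applied in local universal families, gives
\begin{equation}\label{gron}
\log\|\rho\|\,\leq\, C/\lambda\quad\text{when $\iota_\lambda(\rho)$
lies in a fixed compact subset of $\cL_X$.}
\end{equation}
Together with Eqn. \eqref{scal}, this implies that for large $T$,
\begin{equation}\label{low}
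\mu\{\log\|\rho\|\leq T\}\,\geq\, cT^{2N}\, .
\end{equation}

Let $h:\cH_X\to B:=\bigoplus_{j=2}^rH^0(X,K_X^{j})$ be the Hitchin
map. For $b\in B$, let $\pi:\Sigma_b\to X$ be the spectral curve and
$\theta_b$ its tautological one--form. Let $B^\circ$ be the locus where
$\Sigma_b$ is smooth, and put $\cH_X^\circ:=h^{-1}(B^\circ)$. For
$b\in B^\circ$, let $\Lambda_b$ be the kernel of
$\pi_*:H^1(\Sigma_b,\Z)\to H^1(X,\Z)$, let $Q$ be the cup product on
it, and let $F_b\subset\Lambda_{b,\C}$ be the subspace of holomorphic
forms. We use the following known facts.
\begin{itemize}
\item[(H1)] The map $h$ is a proper Lagrangian submersion over
$B^\circ$. The fiber $A_b:=h^{-1}(b)$ is a torsor for the Prym variety
$\Lambda_{b,\C}/(F_b+\Lambda_b)$, and $Q$ is a polarization whose type
depends only on $g$ and $r$ \cite{Hi2,BNR}.

\item[(H2)] The class $[\theta_b]$ is a nonzero vector of $F_b$. Its
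Gauss--Manin derivative is an isomorphism $T_bB\to F_b$. For a flat
section $\delta$ of $\Lambda$, the Hamiltonian vector field of
$Q(\delta,[\theta])\circ h$ is the translation field defined by
$\delta$, up to a universal nonzero factor \cite{Hi2,DM}.

\item[(H3)] The monodromy of $\Lambda$ over $B^\circ$ is Zariski dense
in $\Symp(\Lambda_{b,\C},Q)$. Indeed, by \cite[Theorem 1.3]{Ba} it is
generated by the transvections in a single orbit of vectors that spans
$\Lambda_b$, and such a group is Zariski dense by
\cite[Lemme 5.11]{De2}.
\end{itemize}
The \textit{area} of the spectral curve is
\[
\Ar(b)\,:=\,\I\int_{\Sigma_b}\theta_b\wedge\overline{\theta}_b\, .
\]
This function is continuous on $B$ and positive away from $0$. It is
multiplied by $|t|^2$ when the Higgs field is multiplied by $t$.

\begin{lemma}\label{lem.class}
Move $A_b$, where $b\in B^\circ$, into a nearby fiber of $\cL_X$ by a
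small isotopy. Then the class of $\omega$ restricts to
$c_0Q\in\bigwedge^2\Lambda_{b,\C}^*=H^2(A_b,\C)$, where $c_0\neq 0$
depends only on $r$.
\end{lemma}

\begin{proof}
The endomorphism bundles of the local universal families glue to a
bundle $\mathrm{End}({\mathbb E})$ on $X\times\cL_X$. Let
$\vartheta\in H^2(\cL_X,\C)$ be the integral of
$\mathrm{ch}_2(\mathrm{End}({\mathbb E}))$ along $X$. Over a fiber with
$\lambda\neq 0$ this bundle is flat along $X$. The Chern--Weil formula
therefore expresses $\vartheta$ there as $[\omega]$ times a nonzero
constant depending only on $r$, as in \cite[\S 9]{AB}.

Over $A_b$ we may take for $\mathbb E$ the direct image of a
normalized Poincar\'e bundle on $\Sigma_b\times A_b$. By
Grothendieck--Riemann--Roch, $c_1({\mathbb E})$ is pulled back from
$X$, and the integral of $\mathrm{ch}_2({\mathbb E})$ along $X$ is
minus the theta class. Hence $\vartheta|_{A_b}=\pm 2rQ$, with a
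universal sign.
\end{proof}

In the next section this lemma is used to describe $\cM_X$ near $A_b$.

\section{Torus charts at infinity}\label{sec3}

\begin{proposition}\label{prop.chart}
There is a constant $\kappa\neq 0$, depending only on $r$, such that
the section $s(b):=\kappa[\theta_b]$ has the following property. Each
point of $B^\circ$ has a neighborhood $U$, over which $\Lambda$ is
trivial, that is mapped by $\re s$ diffeomorphically onto a ball
${\mathbb B}\subset\Lambda_\R$. For small $\lambda>0$ there are
injective holomorphic maps
\[
\Psi_\lambda\,:\,\{w\in\Lambda_\C\,\mid\,\lambda\re w\in{\mathbb B}\}
/2\pi\I\Lambda\,\longrightarrow\,\cR
\]
satisfying the following, for any $b\in U$ and any sequence
$\lambda_k\to 0$.
\begin{enumerate}
\item The images of the maps $\iota_\lambda\Psi_\lambda$ lie in a fixed
compact set. If $\lambda_k\re w_k\to\re s(b)$, then all limit points of
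$\iota_{\lambda_k}\Psi_{\lambda_k}(w_k)$ lie in $A_b$.

\item If $\iota_{\lambda_k}(\rho_k)\to p\in A_b$, then
$\rho_k=\Psi_{\lambda_k}(w_k)$ for large $k$, with
$\lambda_k\re w_k\to\re s(b)$. If moreover $v_k\to v$ in $\Lambda_\C$,
then $\iota_{\lambda_k}\Psi_{\lambda_k}(w_k+v_k)$ tends to the
translate $p+v/2\pi\I$.

\item The one--forms $\lambda\,{\rm d}w$ on the fibers of $\cL_X$
converge to ${\rm d}(s\circ h)$, locally uniformly along $h^{-1}(U)$.

\item $c\leq|\Psi_\lambda^*\Omega/({\rm d}w_1\wedge\cdots\wedge
{\rm d}w_{2N})|\leq C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a small coordinate ball $U_1\Subset B^\circ$ around the given
point $b_0$, and put $W:=h^{-1}(U_1)$. The flow of a smooth lift of
$\partial/\partial\lambda$ identifies $W$ with an open subset of the
fiber over each small real $\lambda$. So $W$ carries complex
structures $J_\lambda$ and forms $\omega_\lambda$ that depend smoothly
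on $\lambda$. We first construct approximate coordinates, and then
correct them.

The $(0,1)$ tangent bundle of $J_\lambda$ is the graph of a form
$\phi_\lambda=\lambda\phi_1+\cdots\in A^{0,1}(W,T^{1,0})$. Using
$v\mapsto v+\phi_\lambda v$, regard the Dolbeault operator of
$J_\lambda$ as a derivation of square zero
\[
\dbar_\lambda\,=\,\dbar+\lambda{\mathfrak d}_1+
\lambda^2{\mathfrak d}_2+\cdots
\]
of $A^{0,*}(W)$; the expansion is a Taylor expansion. Then
${\mathfrak d}_1$ induces a derivation $\mathfrak d$ of square zero on
\[
H^*(W,{\mathcal O})\,=\,
H^0(U_1,\,{\textstyle\bigwedge^*}R^1h_*{\mathcal O})\, .
\]

Let $\dot\omega$ be the derivative of $\omega_\lambda$ at $\lambda=0$.
It is closed, and by Eqn. \eqref{scal} and Lemma \ref{lem.class} its
class on each $A_b$ is $c_0Q$. For $f\in{\mathcal O}(U_1)$, define
$\xi_f$ by $\omega_0(\cdot,\xi_f)={\rm d}f$. Differentiating the
identity $\omega_\lambda(v+\phi_\lambda v,\xi_f)=0$ gives
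${\mathfrak d}_1f=\dot\omega(\xi_f,\cdot)^{0,1}$. The field $\xi_f$ is
vertical and translation invariant. Averaging over $A_b$, we get
\begin{equation}\label{ks}
{\mathfrak d}f|_{A_b}\,=\,c_0\,Q(\xi_f,\cdot)\,\in\,
H^1(A_b,{\mathcal O})\, .
\end{equation}
As $Q$ is a nondegenerate $(1,1)$--form on $A_b$, the rule
${\rm d}f\mapsto{\mathfrak d}f$ is an isomorphism
$\Omega^1_{U_1}\to R^1h_*{\mathcal O}$. It identifies
$(H^*(W,{\mathcal O}),{\mathfrak d})$ with the holomorphic de Rham
complex of $U_1$. In particular, $\mathfrak d$ is exact in degree one.

Let $\gamma$ be a closed real one--form on $W$, and let
$\gamma_\lambda$ be its $(0,1)$--part for $J_\lambda$. We claim that
for every $m\geq 1$ there is a polynomial $u$ in $\lambda$, with smooth
functions as coefficients, such that
\[
e\,:=\,\dbar_\lambda u+2\pi\I\lambda\gamma_\lambda\,=\,
\lambda^me_m+\lambda^{m+1}e_{m+1}+\cdots\, .
\]
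For $m=1$ take $u=0$. Given $u$ for some $m$, the equation
$\dbar_\lambda e=0$ shows that $\dbar e_m=0$ and
${\mathfrak d}[e_m]=0$. Hence $e_m+{\mathfrak d}_1f+\dbar u'=0$ for
some $f\in{\mathcal O}(U_1)$ and some smooth $u'$. Adding
$\lambda^{m-1}f+\lambda^mu'$ to $u$ proves the claim for $m+1$.

The constant term of $u$ is the function $f$ of the first step. If the
class of $\gamma$ is $Q(\delta,\cdot)$, then Eqn. \eqref{ks} gives
$\xi_f=-2\pi\I c_0^{-1}\delta^{1,0}$. By (H2) we may therefore take
$f=\kappa Q(\delta,[\theta])$, where $\kappa\neq 0$ depends only on
$r$. This defines $s$. Since $\re:F_b\to\Lambda_\R$ is bijective,
$\re s$ is a local diffeomorphism, and we may assume that it is
injective on $U_1$.

Apply the claim with $m=5$ to a basis of $H^1(W,\Z)=\Lambda^*$. The
functions $u+2\pi\I\lambda\int\gamma$ are the components of a map
$z_\lambda:W\to\Lambda_\C/2\pi\I\lambda\Lambda$. Locally uniformly,
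with all derivatives, it satisfies $\re z_\lambda\to\re s\circ h$ and
\begin{equation}\label{zl}
\dbar_\lambda z_\lambda\,=\,O(\lambda^5)\, ,\qquad
{\rm d}z_\lambda\,=\,{\rm d}(s\circ h)+\lambda\beta+O(\lambda^2)\, ,
\end{equation}
where $\beta$ is closed and has period $2\pi\I\delta$ on each
$\delta\in\Lambda$.

Let $\mathrm{pr}_b:\Lambda_\C\to\Lambda_\C/F_b$ be the projection.
Along $A_b$ the form ${\rm d}(s\circ h)$ takes values in $F_b$. The
term of order $\lambda$ in the first equation of \eqref{zl} then shows
that $\mathrm{pr}_b\beta|_{A_b}$ is of type $(1,0)$, and so
holomorphic. Its periods show that it is $2\pi\I$ times the canonical
identification of the tangent spaces of $A_b$ with $\Lambda_\C/F_b$.
Split $\Lambda_\C=F_b\oplus(\Lambda_\C/F_b)$, and divide the second
component of ${\rm d}z_\lambda$ by $\lambda$. The result converges to
$({\rm d}(s\circ h),\mathrm{pr}_b\beta)$, which is invertible.
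Consequently, locally uniformly on $W$,
\begin{equation}\label{inv}
({\rm d}z_\lambda)^{-1}(\lambda v)\,\longrightarrow\,
\frac{\mathrm{pr}_b(v)}{2\pi\I}\quad (v\in\Lambda_\C)\, ,\qquad
|{\textstyle\det_\R}\,{\rm d}z_\lambda|\,\asymp\,\lambda^{2N}\, ,
\end{equation}
where the limit is a vertical vector. In particular,
$({\rm d}z_\lambda)^{-1}=O(\lambda^{-1})$.

Put $\psi:=|\re z_\lambda-\re s(b_0)|^2$, and work over a smaller ball
around $b_0$. By Eqns. \eqref{zl} and \eqref{inv}, the complex Hessian
of $\psi$ for $J_\lambda$ is at least $c\lambda^2$ times a fixed
metric. For a small fixed $\varepsilon$, the set $\{\psi<\varepsilon\}$
is thus relatively compact and Stein. Use $\omega_\lambda^N$ to
identify functions with forms of type $(2N,0)$. H\"ormander's estimate
with weight $\psi$ \cite[Ch. VIII, \S 6]{Dem} gives a single valued
solution of $\dbar_\lambda y=\dbar_\lambda z_\lambda$ on this set with
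$\|y\|_{L^2}=O(\lambda^4)$. The interior elliptic estimates are
uniform in $\lambda$, so $y=O(\lambda^4)$ with all derivatives on
$\{\psi<\varepsilon/2\}$. Replace $z_\lambda$ by $z_\lambda-y$. It is
now holomorphic, and Eqns. \eqref{zl} and \eqref{inv} still hold.

Let $\mathbb B$ be a small ball around $\re s(b_0)$. The map
$\re z_\lambda$ is $C^1$--close to the proper submersion
$\re s\circ h$. Hence $\{\re z_\lambda\in{\mathbb B}\}$ is a fiber
bundle over $\mathbb B$ with fibers isotopic to $A_{b_0}$. The map
$w:=z_\lambda/\lambda$, from this set to the domain in the statement,
is a proper local biholomorphism that induces an isomorphism of
fundamental groups. It is therefore a biholomorphism, and we let
$\iota_\lambda\Psi_\lambda$ be its inverse.

Statement (1) and the first part of (2) follow from the convergence of
$\re z_\lambda$. The second part of (2) follows by integrating the
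vector fields in Eqn. \eqref{inv}. Statement (3) is Eqn. \eqref{zl}.
Finally, Eqn. \eqref{inv} gives
$\lambda^{2N}|{\rm d}w_1\wedge\cdots\wedge{\rm d}w_{2N}|\asymp
\lambda^N|\omega_\lambda^N|=\lambda^{2N}|\Omega|$, which is (4).
\end{proof}

We next show that these charts account for almost all the volume of
$\cR$ at infinity.

\section{Energy and volume}\label{sec4}

Each $\rho\in\cR$ gives an action of $\pi_1(S)$ on the symmetric space
${\mathcal P}:=\SL(r,\C)/\mathrm{SU}(r)$. The \textit{energy}
$\cE_X(\rho)$ is the infimum of $\int_X|{\rm d}u|^2$ over all
equivariant Lipschitz maps $u$ from the universal cover of $X$ to
$\mathcal P$. If $\rho=\sigma_X(E,D)$, such a map is a Hermitian metric
$\mathfrak h$ on $E$ up to a scalar function. We scale the metric of
$\mathcal P$ so that
\[
\int_X|{\rm d}u|^2\,=\,
\|(D-\partial_{\mathfrak h})_0\|^2_{\mathfrak h}\, ,\qquad
\text{where }\ \|\varphi\|_{\mathfrak h}^2\,:=\,
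\I\int_X\tr(\varphi\wedge\varphi^*)\, .
\]
Here $\partial_{\mathfrak h}$ is the $(1,0)$--part of the Chern
connection, and the subscript $0$ denotes the trace--free part, which
has no pole at $x_0$.

For a Higgs field $\varphi$ over $b\in B$ we have
$\inf_{\mathfrak h}\|\varphi\|^2_{\mathfrak h}=\Ar(b)$. Indeed, at each
point the infimum of $|\varphi|^2_{\mathfrak h}$ is the sum of the
squared absolute values of the eigenvalues. The metrics that come
within $\varepsilon$ of it form an open geodesically convex set, so
local choices can be patched by taking centers of mass. Extend a
nearly optimal metric to a local universal family. This gives
\begin{equation}\label{usc}
\iota_{\lambda_k}(\rho_k)\to p\in\cH_X\quad\Longrightarrow\quad
\limsup\lambda_k^2\cE_X(\rho_k)\,\leq\,\Ar(h(p))\, .
\end{equation}

\begin{lemma}\label{lem.vol}
The number $v_X:=\mu_0\{\Ar\circ h\leq 1\}$ is finite, and for $T>0$,
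\[
\mu\{\cE_X\leq T\}\,\leq\,\mu_0\{\Ar\circ h\leq T\}\,=\,v_XT^N\, .
\]
\end{lemma}

\begin{proof}
By (H1) and (H2), the measure $h_*\mu_0$ does not depend on $d$. For
$d=1$ the map $h$ is proper, so $v_X$ is finite. The equality follows
by scaling the Higgs field.

Give $\rho$ its harmonic metric, which minimizes the energy. Write the
flat connection as $\nabla+\psi+\psi^*$, with $\nabla$ unitary and
$\psi$ trace--free of type $(1,0)$. Then
$D-\partial_{\mathfrak h}=2\psi$. By nonabelian Hodge theory
\cite{Hi1,Co,Si1}, the map $\rho\mapsto(\nabla^{0,1},2\psi)$ is a
diffeomorphism $\mathcal N:\cR\to\cH_X$. We have
$\cE_X(\rho)=\|2\psi\|^2\geq\Ar(h({\mathcal N}\rho))$. So it is enough
to show that $\mathcal N$ takes $\mu$ to $\mu_0$.

Consider two tangent vectors $\alpha_j+\dot\psi_j+\dot\psi_j^*$, with
$\alpha_j$ skew--Hermitian. In the formula for $\omega$, the terms
pairing two skew--Hermitian forms or two Hermitian forms are real. The
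mixed terms add up to
\[
2\I\,\im\int_X\tr(\alpha_1^{0,1}\wedge\dot\psi_2+
\dot\psi_1\wedge\alpha_2^{0,1})\, .
\]
Thus $\im\omega={\mathcal N}^*\im\omega_0$. The measures $\mu$ and
$\mu_0$ are the same constant multiple of the Liouville measures of
these two real symplectic forms.
\end{proof}

The inequalities in Eqn. \eqref{usc} and Lemma \ref{lem.vol} bound the
volume from opposite sides. This forces equality almost everywhere.

\begin{proposition}\label{prop.tight}
Let $\lambda_k\to 0$, and let
$Y_k\subset\{\lambda_k^2\cE_X\leq T\}$ be Borel sets. Let $\nu_k$ be
the direct image of $\lambda_k^{2N}\mu|_{Y_k}$ under the map
$(\iota_{\lambda_k},\lambda_k^2\cE_X)$ to $\cL_X\times[0,T]$. Then the
sequence $\nu_k$ is tight. Every weak limit is concentrated on
\[
\{(p,e)\,\mid\,p\in\cH_X^\circ,\ e=\Ar(h(p))\}\, ,
\]
and its projection to $\cL_X$ is at most $\mu_0$.
\end{proposition}

\begin{proof}
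It suffices to treat $Y_k=\{\lambda_k^2\cE_X\leq T\}$. By Lemma
\ref{lem.vol}, the mass of $\nu_k$ is at most $v_XT^N$. Let $\chi$ be a
continuous function on $\cL_X$ whose support is compact and meets
$\cH_X$ inside $\cH_X^\circ\cap\{\Ar\circ h<T\}$. By Eqn. \eqref{usc},
the set $\iota_{\lambda_k}^{-1}(\operatorname{supp}\chi)$ lies in $Y_k$
for large $k$. Hence
\[
\int\chi\,{\rm d}\nu_k\,=\,\int\chi\,{\rm d}\mu_{\lambda_k}
\,\longrightarrow\,\int\chi\,{\rm d}\mu_0\, .
\]
With $0\leq\chi\leq 1$, the last integral can be made arbitrarily
close to $v_XT^N$. So the sequence is tight, and any limit $\nu$
projects to the restriction of $\mu_0$ to
$\cH_X^\circ\cap\{\Ar\circ h<T\}$.

By Eqn. \eqref{usc}, we have $e\leq\Ar(h(p))$ on the support of $\nu$.
For $T'<T$, Lemma \ref{lem.vol} gives
$\nu\{e<T'\}\leq v_X(T')^N=\nu\{\Ar\circ h<T'\}$. These two sets
therefore agree up to a null set. Letting $T'$ run through the
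rational numbers, we get $e=\Ar(h(p))$ almost everywhere.
\end{proof}

The volume bound also restricts the behavior of regular functions on
$\overline{\cR}$.

\begin{lemma}\label{lem.betti}
\mbox{}
\begin{enumerate}
\item For each nonzero $f\in\C[\overline{\cR}]$ there is a constant
$C$ such that, as $T\to\infty$,
\[
\mu\{\log\|\rho\|\leq T,\ \log|f|\leq -CT\}\,=\,O(T^{2N-1})\, .
\]
\item There is a finite set ${\mathcal F}$ of nonzero elements of
$\C[\overline{\cR}]$ such that, wherever none of them vanishes,
\[
|\Omega|\,\leq\, C\max_{f_1,\ldots,f_{2N}\in{\mathcal F}}
|{\rm d}\log f_1\wedge\cdots\wedge{\rm d}\log f_{2N}|\, .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The invariants of positive degree cannot all vanish at a nonzero tuple
of matrices that has minimal norm in its conjugacy class. By
homogeneity and compactness, $\rho$ thus has a representative whose
generators have norm at most $C\|\rho\|$. They move the base point of
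$\mathcal P$ by $O(\log\|\rho\|)$. Since $\mathcal P$ has nonpositive
curvature, geodesic coning over a triangulation of $S$ gives an
equivariant map with Lipschitz constant $O(\log\|\rho\|)$. So
$\cE_X\leq C(\log\|\rho\|)^2$, and by Lemma \ref{lem.vol},
\begin{equation}\label{up}
\mu\{\log\|\rho\|\leq T\}\,\leq\, CT^{2N}\, .
\end{equation}

Choose a smooth projective compactification of $\cR\setminus\{f=0\}$,
with simple normal crossing boundary, that maps to the projective
closure of $\overline{\cR}$. Cover it by finitely many small polydiscs
whose coordinates $z_j$ are rational functions, and in which the
boundary is a union of coordinate hyperplanes. In each polydisc,
\[
\|\rho\|\asymp\prod|z_j|^{-n_j}\quad (n_j\geq 0)\, ,\qquad
|f|\asymp\prod|z_j|^{m_j}\quad (m_j\in\Z)\, .
\]
Suppose that $\Omega$ has a pole along $z_j=0$. Then $n_j>0$, since
otherwise the volume in Eqn. \eqref{up} would be infinite. The pole is
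simple, since otherwise that volume would grow exponentially. A
polydisc with fewer than $2N$ polar hyperplanes therefore contributes
$O(T^{2N-1})$ to the volume. In the other polydiscs all $n_j$ are
positive, so $|f|>\|\rho\|^{-C}$ for some $C$. This proves (1).

For (2), take $f=1$, and replace $z_j$ by $1+z_j$ if $z_j=0$ is not
part of the boundary. Then $\Omega$ is a bounded multiple of
$\bigwedge_j{\rm d}\log z_j$ in each polydisc. Write every $z_j$ as a
quotient of two regular functions, and expand.
\end{proof}

\begin{lemma}\label{lem.mono}
Take a chart as in Proposition \ref{prop.chart}, a nonzero
$f\in\C[\overline{\cR}]$, and a sequence $\lambda_k\to 0$. There is a
subsequence along which the following holds. For almost every
$a\in{\mathbb B}$ there are $m\in\Lambda^*$ and $c_k\in\C^*$, with
$\lambda_k\log|c_k|$ convergent, such that
\[
f(\Psi_{\lambda_k}(w))\,=\,c_k\,e^{m(w)}(1+o(1))
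\]
uniformly for $\lambda_k\re w$ in a neighborhood of $a$.
\end{lemma}

\begin{proof}
Expand $f\circ\Psi_{\lambda_k}=\sum_{m\in\Lambda^*}c_{k,m}e^{m(w)}$ in
a Laurent series, and put
\[
\varphi_k(a)\,:=\,\max_m\,(\lambda_k\log|c_{k,m}|+m(a))\, .
\]
These functions are convex. They are uniformly bounded above, by
Cauchy's inequalities and Eqn. \eqref{gron}. So a subsequence either
converges locally uniformly, or tends locally uniformly to $-\infty$.
In the second case $\lambda_k\log|f|\to-\infty$ on the part of the
chart over a smaller ball. That part has measure at least
$c\lambda_k^{-2N}$ by Proposition \ref{prop.chart}(4), which
contradicts Lemma \ref{lem.betti}(1).

Let $\varphi$ be the limit. The slopes of the $\varphi_k$ are integral
and locally bounded. Hence $\varphi$ is locally the maximum of finitely
many affine functions with integral slopes. Almost every $a$ is thus
the center of a ball, of radius $3\delta$ say, on which $\varphi$ is
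affine with some slope $m\in\Lambda^*$. Let $|a'-a|<\delta$ and
$m'\neq m$. Evaluating $\varphi_k$ at the point at distance $\delta$
from $a'$ in the direction of $m'-m$, we find
\[
\lambda_k\log|c_{k,m'}|+m'(a')\,\leq\,
\varphi(a')-\delta|m'-m|+o(1)\, ,
\]
uniformly in $a'$ and $m'$. So for large $k$ the term with index $m$
attains the maximum $\varphi_k(a')$, and the sum of all other terms is
exponentially smaller.
\end{proof}

\section{Separation of the energies}\label{sec5}

Let $X_1,\ldots,X_n$ be pairwise distinct in Teichm\"uller space. In
this section we find a definite proportion of $\cR$, near infinity, on
which the $n$ energies are far apart. We write $\Ext_X$ for extremal
length. The main point of the next lemma is contained in
\cite[\S 4]{Miy}; we include an argument.

\begin{lemma}\label{lem.ext}
There is a simple closed curve $\alpha$, bounding a one--holed torus
in $S$, for which the numbers $\Ext_{X_i}(\alpha)$ are pairwise
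distinct.
\end{lemma}

\begin{proof}
Extremal length is continuous and homogeneous on the space of measured
foliations. The mapping class group acts minimally on the
projectivization of this space \cite{FLP}. So it is enough to show that
$X=Y$ if $\Ext_X=\Ext_Y$ on a nonempty open set.

In that open set choose a foliation with only three--pronged
singularities and no saddle connections. By \cite{HM} it is the
vertical foliation of quadratic differentials $q_X$ on $X$ and $q_Y$
on $Y$. It admits no Whitehead move. So both differentials have simple
zeros, and an isotopy identifies their vertical foliations, and hence
their orientation double covers. Let $x+\I y_X$ and $x+\I y_Y$ be the
classes of $\sqrt{q_X}$ and $\sqrt{q_Y}$ in the odd cohomology of the
double cover. The class $x$ is a local coordinate on the space of
measured foliations, and $\Ext_X=Q(x,y_X)/2$.

When $q_X$ varies with $X$ fixed, the derivative of $x+\I y_X$ is the
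class of a holomorphic form, so it is orthogonal to $x+\I y_X$. Taking
imaginary parts gives $Q(x,\dot y_X)=Q(\dot x,y_X)$. The derivative of
$\Ext_X$ is therefore $Q(\dot x,y_X)$, and likewise for $Y$. Hence
$y_X=y_Y$. The zeros are fixed by the involution, so the relative
periods agree as well. A marked translation surface is determined by
its vertical foliation and its relative periods
\cite[Theorem 1.2]{MW}. So the two double covers agree as marked
surfaces, and $X=Y$.
\end{proof}

\begin{proposition}\label{prop.sep}
There are pairwise disjoint compact intervals $I_1,\ldots,I_n$ such
that, for all small $\lambda$, the set
\[
Y_\lambda\,:=\,\{\rho\in\cR\,\mid\,
\lambda^2\cE_{X_i}(\rho)\in I_i\ \text{ for all } i\}
\]
has measure at least $c\lambda^{-2N}$.
\end{proposition}

\begin{proof}
We twist along the curve $\alpha$ of Lemma \ref{lem.ext}, and compare
energy with extremal length in the manner of \cite{Mi}.

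Put $e_i:=\Ext_{X_i}(\alpha)$, and choose $\varepsilon>0$ so that the
intervals $[(1-2\varepsilon)e_i,(1+2\varepsilon)e_i]$ are disjoint. For
each $i$, choose a closed flat cylinder conformally embedded in $X_i$,
with core homotopic to $\alpha$, whose modulus $M_i$ satisfies
$1/M_i\leq(1+\varepsilon)e_i$. Choose also a simple closed curve
$\gamma_i$, with geometric intersection number $m_i$ with $\alpha$,
such that
\[
m_i^2/\Ext_{X_i}(\gamma_i)\,\geq\,(1-\varepsilon)e_i\, .
\]
This is possible because $e_i$ is the supremum of such ratios
\cite{GM}.

Write $\pi_1(S)=\Gamma_1*_{\langle\alpha\rangle}\Gamma_2$, with
$\Gamma_1$ and $\Gamma_2$ free. A point $\rho\in\cR$ is given by two
homomorphisms $\rho_j:\Gamma_j\to\SL(r,\C)$ whose values on $\alpha$
differ by a fixed scalar. Each $\gamma_i$ is conjugate to a product
$\beta_1\cdots\beta_{m_i}$ whose letters lie alternately in
$\Gamma_1\setminus\langle\alpha\rangle$ and
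$\Gamma_2\setminus\langle\alpha\rangle$. Call $\rho$ \textit{good} if
$\rho_1(\alpha)$ has distinct eigenvalues and, in its eigenbasis, the
matrices of all these letters and of their inverses have no zero entry.

Goodness is a Zariski open condition. To see that good points exist,
it is enough to treat one letter $\beta\in\Gamma_j$ at a time, because
$\cR$ is irreducible. Realize $\Gamma_j$ in $\SL(2,\R)$ by a hyperbolic
structure with geodesic boundary, with $\alpha$ diagonal. The axis of
$\alpha$ and its image under $\beta$ have disjoint closures. So the
entries of $\beta$ satisfy
$\beta_{11}\beta_{12}\beta_{21}\beta_{22}>0$. Every entry of
$\mathrm{Sym}^{r-1}(\beta)$ is a monomial times a nonzero polynomial in
$\beta_{12}\beta_{21}/\beta_{11}\beta_{22}$ with nonnegative
coefficients, and hence is nonzero. This representation of $\Gamma_j$
extends over the other side of $\alpha$, since every element of
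$\SL(r,\C)$ is a commutator. The extension is irreducible, because
$\alpha$ and $\beta$ have no common proper invariant subspace.

Choose a nonzero $f\in\C[\overline{\cR}]$ such that $\{f\neq 0\}$
consists of good points of $\cR$. Let $\cR'\to\{f\neq 0\}$ be the
finite \'etale cover that orders the eigenvalues of $\rho_1(\alpha)$.
By Eqn. \eqref{low} and Lemma \ref{lem.betti}(1), the set
\[
Z_\lambda\,:=\,\{\rho\in\cR'\,\mid\,\log\|\rho\|\leq 1/\lambda,\
\log|f|\geq -C/\lambda\}
\]
has measure at least $c\lambda^{-2N}$. Every regular function on
$\cR'$ is integral over $\C[\overline{\cR}][1/f]$, so it is bounded by
$e^{O(1/\lambda)}$ on $Z_\lambda$.

Let $\Pi_1,\ldots,\Pi_r$ be the spectral projectors of
$\rho_1(\alpha)$. Put $H:=\Pi_1-\Pi_2$ and
\[
\rho^t\,:=\,(e^{tH}\rho_1e^{-tH},\,\rho_2)\, .
\]
On the manifold of good representations with ordered eigenvalues, this
is one of Goldman's twist flows, so it preserves $\omega$ \cite{Go2}.
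The image of $Z_\lambda$ in $\cR$ under $\rho\mapsto\rho^t$ therefore
has measure at least $c\lambda^{-2N}/r!$. Take $t=\tau/\lambda$, and
let $\eta$ be the translation length of $e^H$ on $\mathcal P$. We claim
that, for $\rho\in Z_\lambda$ and large $\tau$,
\begin{equation}\label{two}
\eta^2(\tau-C)^2(1-\varepsilon)e_i\,\leq\,\lambda^2\cE_{X_i}(\rho^t)
\,\leq\,\eta^2\tau^2(1+\varepsilon)e_i+C\, ,
\end{equation}
with $C$ independent of $\tau$ and $\lambda$. The proposition follows
by fixing a large $\tau$ and taking
$I_i=\eta^2\tau^2[(1-2\varepsilon)e_i,(1+2\varepsilon)e_i]$.

For the lower bound, write $m=m_i$, and denote the matrices of the
letters again by $\beta_l$. The trace of
\[
\rho^t(\gamma_i)\,=\,e^{tH}\beta_1e^{-tH}\beta_2\cdots
e^{tH}\beta_{m-1}e^{-tH}\beta_m
\]
is a Laurent polynomial in $e^t$ whose coefficients are regular on
$\cR'$. Its leading term is
$e^{mt}\tr(\Pi_1\beta_1\Pi_2\beta_2\cdots\Pi_2\beta_m)$. This
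coefficient is a product of matrix entries, so it is a unit on $\cR'$.
Hence $\rho^t(\gamma_i)$ has an eigenvalue of absolute value at least
$e^{m(\tau-C)/\lambda}$. The same holds for its inverse. Its
translation length $\ell$ is therefore at least
$\eta m(\tau-C)/\lambda$. For an equivariant map $u$, the definition of
extremal length, applied to the conformal metric $|{\rm d}u|$, gives
$\int|{\rm d}u|^2\geq\ell^2/\Ext_{X_i}(\gamma_i)$. This is the first
inequality.

For the upper bound, take a representative of $\rho$ whose generators
have norm at most $e^{O(1/\lambda)}$. The $\Pi_a$ obey the same bound,
being polynomials in $\rho_1(\alpha)$ with coefficients regular on
$\cR'$. So the Hermitian form $\sum_a\Pi_a^*\Pi_a$ defines a point
$o\in{\mathcal P}$ that the generators move by $O(1/\lambda)$. It lies
in the flat on which $\rho_1(\alpha)$ and $e^{tH}$ act by translations.
Lift the cylinder to a strip $\R\times[0,M_i]$ on which $\alpha$ acts
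by $x\mapsto x+1$, with the side of $\Gamma_1$ along $y=M_i$. Map the
strip into this flat by the equivariant affine function of $x$ that
takes $0$ to $o$. Extend by geodesic coning to a $\rho$--equivariant
map $u$ with Lipschitz constant $O(1/\lambda)$.

Now use $u$ on the side of $\Gamma_2$, the map $e^{tyH/M_i}u$ on the
strip, and $e^{tH}u$ on the side of $\Gamma_1$. These determine a
$\rho^t$--equivariant map, whose energy is that of $u$ plus
$\eta^2t^2/M_i$. This proves the second inequality in Eqn.
\eqref{two}.
\end{proof}

\section{Periods of the spectral curves}\label{sec6}

We attach the index $i$ to the objects of Sections \ref{sec2} and
\ref{sec3} associated to $X_i$. The following form of the Ax--Schanuel
theorem is a case of \cite[Theorem A]{BCFN}.

\begin{theorem}[Bl\'azquez-Sanz, Casale, Freitag and Nagloo]
\label{thm.as}
Let $G$ be a semisimple group. Let $P$ be an algebraic principal
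$G$--bundle over a smooth irreducible variety $Y$, with a flat
algebraic connection whose monodromy is Zariski dense in $G$. Let
$\mathcal G$ be an irreducible analytic germ in a horizontal leaf,
whose projection is Zariski dense in $Y$. Then every algebraic
subvariety of $P$ containing $\mathcal G$ has dimension at least
$\dim{\mathcal G}+\dim G$.
\end{theorem}

\begin{proposition}\label{prop.per}
Let $O\subset\R^{2N}$ be a ball around $0$, and let
$b_i:O\to B_i^\circ$ be real analytic maps. Trivialize $\Lambda_i$
over $O$, and assume that
\[
\re s_i(b_i(u))\,=\,L_iu+a_i\, ,
\]
where $a_i\in\Lambda_{i,\R}$ and the $L_i$ are linear isomorphisms
with $L_jL_i^{-1}\Lambda_i=\Lambda_j$. Assume also that the numbers
$\Ar(b_i(0))$ are pairwise distinct. Then:
\begin{enumerate}
\item For almost every $u$, the Prym varieties over
$b_1(u),\ldots,b_n(u)$ are simple and pairwise non--isogenous.
\item A nonzero polynomial on $\prod_iB_i$ is nonzero at
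$(b_1(u),\ldots,b_n(u))$ for almost every $u$.
\end{enumerate}
\end{proposition}

Write $F_i(u):=F_{b_i(u)}$. Note that each $b_i$ is a local
diffeomorphism. The proof rests on a lemma.

\begin{lemma}\label{lem.link}
Let $i\neq j$. There is no isomorphism
$T:\Lambda_{i,\Q}\to\Lambda_{j,\Q}$ such that $F_j(u)=TF_i(u)$ for all
$u$, or such that $F_j(u)=T\overline{F_i(u)}$ for all $u$.
\end{lemma}

\begin{proof}
The second case is treated like the first, after replacing
$B_i^\circ$, $s_i$ and $F_i$ by their complex conjugates. So assume
that $F_j(u)=TF_i(u)$, and put $L:=L_jL_i^{-1}$. We will show that the
two areas are equal.

By (H2), the derivative of $b\mapsto F_b$ is a bilinear map
$F_b\times F_b\to\Lambda_\C/F_b$. It is symmetric, being the Hessian of
$s$ modulo $F_b$. Let $\Delta_b\subset F_b$ be its kernel. Then
$s(b)\in\Delta_b$, because $F_b$ does not change when the Higgs field
is scaled. For general $b$ we have $\Delta_b\neq F_b$, because $F_b$ is
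not constant, by (H3). The symmetry gives two descriptions of
$\Delta_b$:
\begin{itemize}
\item in the coordinate $\re s$, the kernel of the derivative of
$b\mapsto F_b$ is $\re\Delta_b$;
\item $\Delta_b$ is the common kernel of the homomorphisms
$F_b\to\Lambda_\C/F_b$ in the image of that derivative.
\end{itemize}
The first gives $\re\Delta_{b_j(u)}=L\re\Delta_{b_i(u)}$, and the
second gives $\Delta_{b_j(u)}=T\Delta_{b_i(u)}$. So $T^{-1}L$ preserves
$\re\Delta_b$ for all $b$ in an open subset of $B_i^\circ$.

Outside a proper complex analytic subset of $B_i^\circ$, the spaces
$\re\Delta_b$ form a real analytic bundle of nonzero proper symplectic
subspaces. By analytic continuation along loops, $T^{-1}L$ preserves
all the monodromy translates of one such subspace. By (H3) it then
preserves all symplectic subspaces of that dimension. Every line is an
intersection of these, so $T^{-1}L$ is a scalar. Thus
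$F_j(u)=LF_i(u)$.

The function $s_j(b_j(u))-Ls_i(b_i(u))$ has constant real part. Its
derivative takes values in $F_j(u)$, on which $\re$ is injective. So
it is a constant vector, which lies in $F_j(u)$ for all $u$. By
continuation and (H3) this vector lies in every Lagrangian subspace,
and so it is zero.

In the same way, the alternating form $L^*Q_j$ vanishes on every
Lagrangian subspace for $Q_i$, so it is a real multiple of $Q_i$.
Since $L$ identifies the lattices and the two polarizations have the
same type, $L^*Q_j=\pm Q_i$. But
$\Ar=|\kappa|^{-2}|Q(s,\overline{s})|$, with the same $\kappa$ for both
surfaces. Hence $\Ar(b_i(0))=\Ar(b_j(0))$, contrary to the assumption.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.per}]
For a given rational subspace of $\Lambda_{i,\Q}$, being a sub--Hodge
structure is a real analytic condition on $u$. If it holds identically,
then by continuation and (H3) the subspace is stable under all
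symplectic conjugates of the complex structure. These span the
symplectic Lie algebra, so the subspace is zero or everything. For a
given rational isomorphism $T$, the condition $F_j(u)=TF_i(u)$ is real
analytic, and by Lemma \ref{lem.link} it does not hold identically.
There are countably many subspaces and isomorphisms, so (1) follows.

For (2), let $\overline{B_i^\circ}$ be the complex conjugate variety.
It carries the local system $\Lambda_i$, the Hodge bundle
$\overline{F}_i$ and the algebraic section $\overline{s}_i$. Since
$F_i\oplus\overline{F}_i=\Lambda_{i,\C}$, the equations
\begin{equation}\label{cx}
s_i(b_i)+\overline{s}_i(b_i')\,=\,2(L_iu+a_i)\, ,\qquad
i=1,\ldots,n\, ,
\end{equation}
define a holomorphic embedding of a small ball around $0\in\C^{2N}$ in
$\prod_i(B_i^\circ\times\overline{B_i^\circ})$. For real $u$ it gives
the points $b_i(u)$ and their conjugates. Let $Y$ be the smooth locus
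of the Zariski closure of its image. It is irreducible, and it
dominates each $B_i^\circ\times\overline{B_i^\circ}$.

The variety $Y$ carries $2n$ variations of Hodge structure. Let $G$ be
the product of their $2n$ symplectic groups. We claim that the
monodromy over $Y$ is Zariski dense in $G$. A dominant morphism of
smooth varieties has image of finite index on fundamental groups. So
by (H3), the monodromy is dense in the product of the two factors that
have the same index $i$.

Suppose that the claim fails. By Goursat's lemma for simple Lie
algebras, there are two factors, with indices $i\neq j$, in whose
product the Lie algebra of the Zariski closure of the monodromy is the
graph of an isomorphism. All automorphisms of $\mathfrak{sp}_{2N}$ are
inner. So the two local systems become isomorphic on a finite \'etale
cover of $Y$. The space of homomorphisms between them is a line defined
over $\Q$. By the theorem of the fixed part \cite[\S 4.1]{De1}, it has
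Hodge type $(0,0)$. Restricting to the germ \eqref{cx}, and then to
real $u$, we contradict Lemma \ref{lem.link}. This proves the claim.

Let $P\to Y$ be the $G$--bundle of symplectic frames of the $2n$
Gauss--Manin bundles. A point of $P$ consists of a point of $Y$ and
symplectic isomorphisms $g_i,g_i'$ from the fibers to the fixed spaces
$\Lambda_{i,\C}$. Consider the algebraic subset of $P$ on which
\[
L_i^{-1}(g_is_i+g_i'\overline{s}_i-2a_i)
\]
is independent of $i$. The symplectic group is transitive on nonzero
vectors, so this subset has codimension $2N(n-1)$ in each fiber. By
Eqn. \eqref{cx}, it contains a horizontal germ of dimension $2N$ whose
projection is Zariski dense in $Y$. Theorem \ref{thm.as} gives
\[
\dim Y+\dim G-2N(n-1)\,\geq\, 2N+\dim G\, .
\]
So $\dim Y\geq 2Nn$, which means that $Y$ is dense in
$\prod_i(B_i^\circ\times\overline{B_i^\circ})$. A nonzero polynomial on
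$\prod_iB_i$ therefore gives a nonzero analytic function of $u$, and
(2) follows.
\end{proof}

\section{Zariski closure of the isomonodromy graph}\label{sec7}

Let $V\subset\cM_X$ be an irreducible locally closed subvariety. Let
$V_\infty$ be the intersection of $\cH_X$ with the Zariski closure of
$V\times\C^*$ in $\cL_X$. We say that $V$ is \textit{horizontal} if
$h(V_\infty)$ is Zariski dense in $B$. For $V=\cM_X$ we have
$V_\infty=\cH_X$. For the opers, $V_\infty$ contains the Hitchin
section. For the connections on a stable bundle $E$, it contains all
trace--free Higgs fields on $E$, and these dominate $B$ if $E$ is
general \cite{BNR}.

We can now prove the main result. It restates Theorem \ref{thm00}, and
for $V=\cM_{X_1}$ it gives Theorem \ref{thm0}.

\begin{theorem}\label{thm1}
Let $X_1,\ldots,X_n$ be pairwise distinct in Teichm\"uller space, and
let $V\subset\cM_{X_1}$ be horizontal. Then the points
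\[
(y,\,\rho,\,\sigma_{X_2}^{-1}(\rho),\ldots,\sigma_{X_n}^{-1}(\rho))\, ,
\qquad y\in V,\quad \rho=\sigma_{X_1}(y)\, ,
\]
are Zariski dense in $V\times\cR\times\prod_{j\geq 2}\cM_{X_j}$.
\end{theorem}

\begin{proof}
\textit{Choice of a sequence.} Cover each $B_i^\circ$ by countably
many of the open sets in Proposition \ref{prop.chart}. Let $\mathcal F$
be as in Lemma \ref{lem.betti}(2). By a diagonal argument, choose
$\lambda_k\to 0$ so that Lemma \ref{lem.mono} holds for all these
charts and all $f\in{\mathcal F}$. The exceptional points form a null
subset of each $B_i^\circ$. We write $\iota^i_k$ and $\Psi^i_k$ for the
maps attached to $X_i$ and $\lambda_k$, and we pass to subsequences
without changing notation.

Take $Y_{\lambda_k}$ from Proposition \ref{prop.sep}, and push
$\lambda_k^{2N}\mu|_{Y_{\lambda_k}}$ forward to
$\prod_i(\cL_{X_i}\times I_i)$ by the maps
$(\iota_k^i,\lambda_k^2\cE_{X_i})$. By Proposition \ref{prop.tight}, a
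subsequence converges to a nonzero measure. For almost every point
$(p_i,e_i)_i$ for this measure, $h(p_i)$ is a nonexceptional point of
$B_i^\circ$, and its area is $e_i\in I_i$. Choose such a point in the
support. We obtain $\rho_k\in\cR$ such that
$\iota_k^i(\rho_k)\to p_i$ for every $i$, and the areas of the points
$h(p_i)$ are pairwise distinct.

\textit{A common chart.} Write $\rho_k=\Psi^i_k(w^i_k)$, using a chart
around $h(p_i)$. By Lemma \ref{lem.betti}(2), we may assume that there
are fixed $f_1,\ldots,f_{2N}\in{\mathcal F}$ with
\begin{equation}\label{jac}
|\Omega|\,\leq\, C|{\rm d}\log f_1\wedge\cdots\wedge{\rm d}\log f_{2N}|
\quad\text{at all }\rho_k\, .
\end{equation}
Put ${\mathbf f}:=(f_1,\ldots,f_{2N})$. By Lemma \ref{lem.mono}, the
vectors $\lambda_k\log|{\mathbf f}(\rho_k)|$ converge to some
$u^0\in\R^{2N}$, and on a tube $|\lambda_k\re w'|<\delta$ we have
\[
\log{\mathbf f}(\Psi_k^i(w_k^i+w'))-\log{\mathbf f}(\rho_k)\,=\,
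m_iw'+\varepsilon_k^i(w')\, .
\]
Here $m_i:\Lambda_i\to\Z^{2N}$ is linear. The holomorphic maps
$\varepsilon_k^i$ are periodic under $2\pi\I\Lambda_i$, vanish at $0$,
and tend uniformly to zero. By Cauchy's inequalities, so do their
derivatives on a smaller tube. Eqn. \eqref{jac} and Proposition
\ref{prop.chart}(4) now show that $\det m_i\neq 0$. Put
$L_i:=m_i^{-1}$.

Let $O\subset\R^{2N}$ be a small ball around $0$. For large $k$ and
$\lambda_k\re w\in O$, the contraction principle gives a unique
solution $w'$ of $m_iw'+\varepsilon_k^i(w')=w$ in the smaller tube. It
is holomorphic in $w$, and $w'=L_iw+o(1)$. Put
$G_k(w):=\Psi_k^i(w^i_k+w')$. Then
\begin{equation}\label{G}
G_k(0)\,=\,\rho_k\, ,\qquad f_l(G_k(w))\,=\,f_l(\rho_k)e^{w_l}\, .
\end{equation}
Since $\mathbf f$ is a local biholomorphism at $\rho_k$, these
equations determine $G_k$ near $0$. By the identity theorem, $G_k$ does
not depend on $i$. Thus, for all $i$ at once,
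\begin{equation}\label{common}
G_k(w)\,=\,\Psi_k^i(w_k^i+L_iw+o(1))\, ,\qquad\lambda_k\re w\in O\, .
\end{equation}

The map $G_k$ is periodic under $2\pi\I m_i\Lambda_i$. As $\Psi_k^j$
is injective, Eqn. \eqref{common} gives
$L_jm_i\Lambda_i\subset\Lambda_j$. By symmetry,
$L_jL_i^{-1}\Lambda_i=\Lambda_j$. Define $b_i(u)$, for $u\in O$, by
\[
\re s_i(b_i(u))\,=\,L_iu+\re s_i(h(p_i))\, .
\]
All the hypotheses of Proposition \ref{prop.per} are satisfied.

\textit{Degeneration of a relation.} Normalize the closure of
$V\times\C^*$ in $\cL_{X_1}$. Since $V$ is horizontal, some component
of the fiber over $0$ dominates $B_1$; let $e$ be its multiplicity.
Make the base change $\lambda=t^e$, normalize again, and pass to an
open subset. We get a variety $\mathcal V$ that is smooth over the
$t$--line and maps to $\cL_{X_1}$. Its part with $t\neq 0$ is open in
$V\times\C^*$, its central fiber $V_0$ is irreducible, and
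$h:V_0\to B_1^\circ$ is smooth. Let $\cX$ be the fiber product of
$\mathcal V,\cL_{X_2},\ldots,\cL_{X_n}$ over the $\lambda$--line. It is
smooth over the $t$--line, with irreducible central fiber
\[
\cX_0\,=\,V_0\times\cH_{X_2}\times\cdots\times\cH_{X_n}\, .
\]

Suppose that the theorem is false. Apply ${\mathbf f}$ to the factor
$\cR$. The resulting points are still not Zariski dense, for dimension
reasons. So there is a nonempty affine open set
${\mathcal U}\subset V\times\prod_{j\geq 2}\cM_{X_j}$ over which our
points satisfy a relation
\begin{equation}\label{rel}
\sum_{m\in J}R_m\,{\mathbf f}^m\,=\,0\, .
\end{equation}
Here $J\subset\Z^{2N}$ is finite and nonempty, and the $R_m$ are
nonzero regular functions on $\mathcal U$. Regard them as rational
functions on $\cX$. There is a dense Zariski open subset
$\cX_0'\subset\cX_0$ near which every $R_m$ is a power of $t$ times a
unit, and near which all points with $t\neq 0$ lie over $\mathcal U$.

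By Proposition \ref{prop.per}, we can choose $u\in O$ such that
\begin{itemize}
\item the Prym varieties over the $b_i(u)$ are simple and pairwise
non--isogenous,
\item the point $(b_1(u),\ldots,b_n(u))$ lies in the image of $\cX_0'$,
and
\item the numbers $\langle m,u^0+u\rangle$, for $m\in J$, are pairwise
distinct.
\end{itemize}
Choose $p\in V_0$ over $b_1(u)$ such that $\cX_0'$ meets
$\{p\}\times\prod_{j\geq 2}A_{b_j(u)}$.

By smoothness, there is a holomorphic map $\chi(t,b)$ to $\mathcal V$
over the $t$--line, defined near $(0,b_1(u))$, with $\chi(0,b_1(u))=p$
and $h(\chi(0,b))=b$. For $\xi\in B_1$, consider the points
\[
y_k(\xi)\,:=\,\chi(\lambda_k^{1/e},\,b_1(u)+\lambda_k\xi)\, .
\]
They tend to $p$, and each of them is given by a connection in $V$. By
Proposition \ref{prop.chart}(2) and the construction of $G_k$, the
monodromy of $y_k(0)$ is $G_k(w_k)$ for some $w_k$ with
$\lambda_k\re w_k\to u$. Integrate Proposition \ref{prop.chart}(3)
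along the path from $y_k(0)$ to $y_k(\xi)$. It follows that the
monodromy of $y_k(\xi)$ is $G_k(w_k+v_k)$, where
\[
v_k\,\longrightarrow\, v\,:=\,L_1^{-1}{\rm d}s_1(\xi)\, .
\]
As $\xi$ varies, $v$ runs through $L_1^{-1}F_1(u)$.

By Proposition \ref{prop.chart}(1) we may assume that
$\iota_k^jG_k(w_k)$ tends to some $q_j\in A_{b_j(u)}$ for every
$j\geq 2$. The connection $y_k(\xi)$ and its isomonodromic deformations
define a point of $\cX$. By Eqn. \eqref{common} and Proposition
\ref{prop.chart}(2), these points converge to
\begin{equation}\label{lim}
\big(p,\ q_2+L_2v/2\pi\I,\ \ldots,\ q_n+L_nv/2\pi\I\big)\, .
\end{equation}
The translations occurring here form a connected subgroup of the
product of the Prym varieties with $j\geq 2$. Its projection to each
factor is nonzero, since otherwise $L_jL_1^{-1}F_1(u)=F_j(u)$ and two
of the Prym varieties would be isogenous. The factors are simple and
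pairwise non--isogenous, so the subgroup is Zariski dense. Hence, for a
suitable $\xi$, the point \eqref{lim} lies in $\cX_0'$.

Along the corresponding sequence we have $\lambda_k\log|R_m|\to 0$. By
Eqn. \eqref{G}, we also have
$\lambda_k\log|{\mathbf f}^m|\to\langle m,u^0+u\rangle$. These limits
are pairwise distinct. So for large $k$ one term of Eqn. \eqref{rel}
has larger absolute value than the sum of the others, which is
impossible.
\end{proof}

It remains to deduce the statement for $\GL(r,\C)$.

\section{Moduli of $\GL(r,\C)$--connections}\label{sec8}

Define $\widehat{\cR}$ and $\widehat{\cM}_X$ like $\cR$ and $\cM_X$,
but with no condition on the determinant. Let
$\cR^1:=\mathrm{Hom}(\pi_1(S),\C^*)$, and let $\cM^1_X$ be the moduli
space of holomorphic connections of rank one on $X$. These last two are
connected commutative algebraic groups, and monodromy is an isomorphism
of complex Lie groups between them. There are algebraic maps
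$\det:\widehat{\cR}\to\cR^1$ and $\det:\widehat{\cM}_X\to\cM_X^1$; the
second takes $E$ to $\bigwedge^rE\otimes{\mathcal O}_X(-dx_0)$ with its
induced connection.

Let $X_1,\ldots,X_n$ be pairwise distinct in Teichm\"uller space. Let
$G$ be the Zariski closure of the diagonal image of $\cR^1$ in
$\cR^1\times\prod_i\cM^1_{X_i}$. It is a connected algebraic subgroup.
The following is the precise form of Theorem \ref{thm000}.

\begin{theorem}\label{thm2}
The Zariski closure of the diagonal image of $\widehat{\cR}$ in
$\widehat{\cR}\times\prod_i\widehat{\cM}_{X_i}$ is $\det^{-1}(G)$.
\end{theorem}

\begin{proof}
The closure is clearly contained in $\det^{-1}(G)$. The tensor product,
taken in each factor, is an algebraic map
\[
\Big(\cR\times\prod_i\cM_{X_i}\Big)\times G\,\longrightarrow\,
{\det}^{-1}(G)\, .
\]
It is surjective, because every element of $G$ has an $r$--th root in
$G$. It takes the product of the two diagonal images into the diagonal
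image of $\widehat{\cR}$. By Theorem \ref{thm1}, that product is
Zariski dense in the source. So its image is Zariski dense in
$\det^{-1}(G)$.
\end{proof}

\begin{remark}\label{rem1}
{\rm The subgroup $G$ can be proper. Let $\phi$ represent a nontrivial
element of the Torelli group, and take $X_2=\phi^*X_1$. Then $X_1$ and
$X_2$ are distinct in Teichm\"uller space. But $\phi$ acts trivially on
$\cR^1$, so the isomonodromy map $\cM^1_{X_1}\to\cM^1_{X_2}$ is the
pullback by the isomorphism $\phi:X_2\to X_1$, which is algebraic. The
hypothesis $r\geq 2$ in Theorem \ref{thm0} is therefore necessary.}
\end{remark}

\end{document}
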